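# Finite time blow-up for unsteady motions of shear thinning electrorheological fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three-dimensional flows of an electrorheological fluid of Rajagopal–Růžička type in a uniform electric field $E$. For every shear exponent $1<p<5/3$ we construct a smooth force which drives the fluid from rest to an unbounded velocity in finite time. Kinetic energy and total dissipation remain finite, and the singular set is a plane. The coefficient of $E\otimes E$ in the stress has to be positive, but may be arbitrarily small. The result also holds for isotropic fluids with a non-zero second normal stress difference.

## 1. Introduction

This paper is concerned with singularities of the system
$$
\partial_t v+\operatorname{div}(v\otimes v)-\operatorname{div}S(Dv)+\nabla\varpi=f,\qquad \operatorname{div}v=0\qquad\text{in }(0,T)\times\Omega, \tag{1.1}
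$$
with periodic boundary conditions, $\Omega=(\mathbb R/2\pi\mathbb Z)^3$, and the initial condition
$$
v(0)=0 . \tag{1.2}
$$
Here $v$ is the velocity, $Dv$ its symmetric gradient, $\varpi$ the pressure, $S$ the extra stress and $f$ the body force. The fluid is exposed to a uniform electric field $E=|E|e_3\neq0$, which solves the quasi-static Maxwell equations and exerts no body force. System (1.1) is the non-polar version of the system treated by Bäumle and Růžička [2]: for a symmetric stress, the micro-rotation drops out.

The standard constitutive relation for electrorheological fluids, due to Rajagopal and Růžička [16], [17], is
$$
\begin{aligned}
S(D)={}&\alpha_{21}\big((1+|D|^2)^{\frac{p-1}2}-1\big)E\otimes E+(\alpha_{31}+\alpha_{33}|E|^2)(1+|D|^2)^{\frac{p-2}2}D\\
&+\alpha_{51}(1+|D|^2)^{\frac{p-2}2}(DE\otimes E+E\otimes DE).
\end{aligned}\tag{1.3}
$$
The exponent $p=p(|E|^2)$ is constant in our situation. We work under general assumptions which also cover isotropic relations such as
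$$
S(D)=(1+|D|^2)^{\frac{p-2}2}D+\varepsilon(1+|D|^2)^{\frac{p-3}2}D^2,\qquad 0<|\varepsilon|\ll1. \tag{1.4}
$$

For monotone stresses with $p$-growth, the Lipschitz truncation gives global weak solutions if $p>6/5$ (cf. [9], [5], and [2] for micro-polar fluids). In the periodic case, generalized Newtonian fluids have global strong solutions if $p\ge 11/5$ [11]. For shear thinning fluids and large data, strong solutions are known only for short times [3], [18]. This leaves the question whether the global weak solutions stay regular when the data are smooth. The non-uniqueness results in [6] do not decide it.

**We show that they need not even stay bounded.** Let $1<p<5/3$, and let $S$ be given either by an elliptic law (1.3) with $\alpha_{21}>0$, or by (1.4). Then there is a force $f\in C_c^\infty((0,\infty)\times\Omega)$ for which the smooth solution of (1.1), (1.2) becomes unbounded near every point of a plane at time $T$ (Theorem 5.1). For monotone $S$, every weak solution with the energy inequality has this singularity (Corollary 5.12). To our knowledge this is the first example of velocity blow-up with smooth data for a shear thinning fluid.

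The closest earlier result is the blow-up theorem of OpenAI [14] for the Navier–Stokes equations with a smooth force, simplified by Lei and Ren [10]. It followed work on forced singularities by Córdoba, Martínez-Zoroa and Zheng [7], and an unforced Navier–Stokes singularity has since been announced in [1]. From [14], [10] we take the general strategy. The residual stress of a singular background is cancelled to all orders by wave pulses, and waves are switched on and off by letting the shear carry them through a neutral wave vector. That construction uses a collapsing vortex, its centrifugal instability and the linearity of the viscous term. Our background and our mechanism are different.

A layered flow $v=(u(x_3,t),0)$ cannot blow up by itself. We show that it can if one adds a stress perpendicular to the shear $\partial_3u$. Such a stress does no work. A similar role is played by skew-symmetric coefficients in Mooney's singular solutions of parabolic equations [13].

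The added stress has to be as large as the viscous one. On the other hand, the gradients of the waves producing it have to be small compared with the shear, so that the nonlinear viscosity can be expanded. We meet both demands with shearing waves (cf. [15], [12], [8]) whose horizontal wave vector is almost parallel to the shear. These waves grow only algebraically. We therefore generate them by a second family of shorter waves, which grow exponentially owing to the normal stresses. Related instabilities are known in rheology, see for instance [4].

Section 2 contains the assumptions and the analysis of the short waves. The singular layer is constructed in Section 3, and the waves to leading order in Section 4. In Section 5 we correct them to all orders and prove the main theorem.

## 2. Preliminaries

### 2.1. Notation

The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$. We write $x=(x_{\rm h},y)$ and $b_{\rm h}=(b_1,b_2)$. The operators $\nabla_{\rm h},\Delta_{\rm h}$ act on $x_{\rm h}$. The plane $\mathbb R^2$ is identified with $\mathbb R^2\times\{0\}$ and with $\mathbb C$. We set $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $\langle t\rangle=(1+t^2)^{1/2}$. The orthogonal projection onto $k^\perp$ is $\Pi_k$. The symmetric gradient of the unit shear flow $ye_1$ is
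$$D_*=e_1\odot e_3 .$$

### 2.2. The stress tensor

Let $k_\theta=(0,\cos\theta,\sin\theta)$ and $n_\theta=(0,-\sin\theta,\cos\theta)$.

**Assumption 2.1.** *The stress belongs to $C^\infty(\mathbb R^{3\times3}_{\rm sym};\mathbb R^{3\times3}_{\rm sym})$. There are $p\in(1,2)$, $\kappa>0$ and a map $S_\infty$, smooth away from $0$ and positively homogeneous of degree $p-1$, with the following properties.*

1. *Asymptotics: $|\partial^j(S-S_\infty)(D)|\le C_j|D|^{p-1-j-\kappa}$ for $|D|\ge1$ and all $j\ge0$.*
2. *Symmetry: $S_\infty(ODO^\top)=OS_\infty(D)O^\top$ for all orthogonal $O$ with $Oe_3=e_3$.*
3. *Ellipticity: $S_\infty'(D_*)[H]:H>0$ for all symmetric trace-free $H\ne0$.*
4. *Normal stress condition: with $A(k)b:=S_\infty'(D_*)[b\odot k]\,k$, the function*
$$\Lambda(\theta):=\cos\theta\;n_\theta\cdot A(k_\theta)e_1$$
*is positive for some $\theta$.*

For $s\in\mathbb R^2$ let $\Sigma(s)=(S(s\odot e_3)e_3)_{\rm h}$ be the shear stress, and define $\Sigma_\infty$ likewise. Symmetry, homogeneity and ellipticity give $\Sigma_\infty(s)=\nu|s|^{p-2}s$ with $\nu>0$. Hence
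$$
\begin{gathered}
\Sigma_\infty'(e_1)=\nu\operatorname{diag}(p-1,1),\\
\Sigma_\infty''(e_1)[e_1,e_1]=(p-1)(p-2)\nu e_1,\qquad \Sigma_\infty''(e_1)[e_2,e_2]=(p-2)\nu e_1 .
\end{gathered}\tag{2.2}
$$

**Lemma 2.3.** *Let $1<p<2$. The normal stress condition holds for (1.3) if $\alpha_{21}>0$. It also holds for every isotropic $S_\infty$ with $N_2:=S_\infty(D_*)_{33}-S_\infty(D_*)_{22}\ne0$.*

*Proof.* The number $n_\theta\cdot A(k_\theta)e_1$ is the derivative of $g\mapsto n_\theta\cdot S_\infty(e_1\odot g)k_\theta$, $g\perp e_1$, at $g=e_3$ in the direction $k_\theta$. For (1.3) this function equals $\alpha_{21}|E|^2|e_1\odot g|^{p-1}\cos\theta\sin\theta$. Thus
$$\Lambda(\theta)=2^{\frac{1-p}2}(p-1)\alpha_{21}|E|^2\cos^2\theta\sin^2\theta .$$
In the isotropic case it equals $N_2|g|^{p-3}(n_\theta\cdot g)(k_\theta\cdot g)$. Thus $\Lambda(\theta)=N_2\cos^2\theta\,(1-(3-p)\sin^2\theta)$, which takes both signs. ∎

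Conditions 1 and 2 clearly hold for (1.3) and (1.4), and $N_2\neq0$ for (1.4). For (1.3) we have
$$S'(D)[H]:H\ge\big((p-1)(\alpha_{31}+\alpha_{33}|E|^2)-C(|\alpha_{21}|+|\alpha_{51}|)|E|^2\big)(1+|D|^2)^{\frac{p-2}2}|H|^2 ,$$
provided $\alpha_{31}+\alpha_{33}|E|^2>0$. So (1.3) is elliptic and strictly monotone whenever the bracket is positive. The same is true of (1.4) for small $\varepsilon$. From now on $S$ satisfies Assumption 2.1.

### 2.3. Auxiliary results

For $j\in\mathbb Z\setminus\{0\}$ and $b\perp k$ we define
$$
M_j(k)b=-\Pi_k\big(b_3e_1+j^2A(k)b\big),\qquad Q(k,b)=-\tfrac12b\otimes b+\tfrac14S_\infty''(D_*)[b\odot k,b\odot k]. \tag{2.4}
$$
The map $M_j(k)$ on $k^\perp$ governs the $j$-th harmonic of a plane wave in the unit shear flow. The tensor $Q$ is the mean quadratic stress of the wave $b\cos(k\cdot x)$.

**Lemma 2.5.** *There is $k^*\perp e_1$ with $k_2^*\neq0$ such that:*

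- *(a) $M_1(k^*)$ has the eigenvalue $0$ and a negative eigenvalue. The eigenvalue $\sigma(k)$ of $M_1(k)$ with $\sigma(k^*)=0$ satisfies $\partial_{k_3}\sigma(k^*)\ne0$.*
- *(b) For $|j|\ge2$ the eigenvalues of $M_j(k^*)$ have negative real part.*
- *(c) A null vector $b^*\neq0$ of $M_1(k^*)$ satisfies $Q_{13}(k^*,b^*)\ne0$.*

*Proof.* Let $A_{11},A_{1n},A_{n1},A_{nn}$ be the entries of $A(k_\theta)$ with respect to $e_1,n_\theta$. By ellipticity this $2\times2$ matrix has a positive definite symmetric part, so its determinant $d$ is positive. For $k=rk_\theta$ we get
$$\operatorname{tr}M_j<0,\qquad \det M_j=j^2r^2(j^2r^2d-\Lambda).$$
On an interval where $\Lambda>0$, the zero set of $\det M_1$ is the curve $r^2=\Lambda/d$. On this curve (b) holds and $\partial_r\det M_1\ne0$. Consequently $\partial_{k_3}\sigma\neq0$ wherever $k_2^2=\cos^2\theta\,\Lambda/d$ has non-zero derivative in $\theta$. This function is real analytic on $\mathbb R$ and vanishes at $\pi/2$. So it is not constant, and its critical points are isolated.

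A null vector is $b=e_1-(A_{n1}/A_{nn})n_\theta$. On the curve we have
$$r^{-2}Q_{13}(k,b)=\frac d{2A_{nn}}+\frac14S_\infty''(D_*)[b\odot k_\theta,b\odot k_\theta]_{13}.$$
The right-hand side is real analytic for all $\theta$. By (2.2) its value at $\theta=\pi/2$ is $p(p-1)\nu/4\ne0$, so its zeros are isolated too. Any $\theta$ in the interval outside these two discrete sets gives the assertion. ∎

Let $\varsigma=\operatorname{sign}\partial_{k_3}\sigma(k^*)$. For a large parameter $L$ put
$$k(t)=k^*+\frac\varsigma L(e_1-te_3),\qquad P(t)=\exp\int_0^t\sigma\Big(k^*-\frac{\varsigma t'}Le_3\Big)dt' .$$

**Lemma 2.6.** *There is $\varepsilon_0>0$ such that the following holds on $|t|\le\varepsilon_0L$ for all large $L$, with constants independent of $L$ and $j$.*

- *(a) $e^{-Ct^2/L}\le P(t)\le e^{-ct^2/L}$.*
- *(b) Solutions $b(t)\perp k(t)$ of $\Pi_k\dot b=M_j(k)b$ satisfy $|b(t)|\le CP(t)P(t')^{-1}|b(t')|$ for $t'\le t$.*
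- *(c) For $j=1$ there is a real solution with $|b|\le CP$ and $|Q_{13}(k,b)|\ge cP^2$.*

*Proof.* Assertion (a) follows from Lemma 2.5 (a). In a smooth orthonormal frame of $k^\perp$ the equation reads $\dot b=(M_j(k)+O(1/L))b$. For large $|j|$ the symmetric part of $M_j$ is uniformly negative definite. For each of the remaining $|j|\ge2$ we use a quadratic Lyapunov function of $M_j(k^*)$. This gives exponential decay at a fixed rate, which exceeds $|\sigma|$ if $\varepsilon_0$ is small. So (b) holds for $|j|\ge2$.

For $|j|=1$ we pass to a smooth eigenbasis, where
$$\dot z=\big(\operatorname{diag}(\sigma,\sigma_2)+O(1/L)\big)z,\qquad \sigma_2\le\sigma-c .$$
The error has bounded integral, which gives (b). A cone $|z_2|\le C|z_1|/L$ is forward invariant. Hence the solution with $z=(P,0)$ at $t=-\varepsilon_0L$ satisfies $z_1\asymp P$, and its direction stays close to that of $b^*$. Now (c) follows from Lemma 2.5 (c). ∎

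## 3. A singular shear layer

Let $1<p<5/3$. We can then fix $\alpha$ with $\frac{p-1}{3-p}<\alpha<\frac12$, and we set
$$
\mu=1-\alpha,\qquad m=\mu+(p-1)(1+\alpha),\qquad \gamma=\tfrac12(1+\alpha-m)=\tfrac12(3-p)(1+\alpha)-1>0. \tag{3.1}
$$
On $\mathbb H=\{(y,t):t\le0\}\setminus\{(0,0)\}$ we define a smooth function $q>0$ by $y^2q^{-2}-tq^{-m}=1$. It satisfies $q(\rho y,\rho^mt)=\rho q(y,t)$ and $q\asymp|y|+|t|^{1/m}$.

A layered flow $v=\partial_y\psi(y,t)$, $\psi\in\mathbb R^2$, solves (1.1) with $f=0$ and a suitable pressure if $\partial_t\psi=\Sigma(\partial_y^2\psi)$. We first solve only the component of this equation in the direction of the shear.

**Theorem 3.2.** *There is $\psi_0\in C^\infty(\mathbb H;\mathbb R^2)$ with $\psi_0(\rho y,\rho^mt)=\rho^\mu\psi_0(y,t)$ for $\rho>0$, such that $|\partial_y\psi_0(y,0)|=c|y|^{-\alpha}$ and*
$$
\partial_y^2\psi_0\ne0,\qquad \partial_t\psi_0\cdot\partial_y^2\psi_0=\nu|\partial_y^2\psi_0|^p\qquad\text{in }\mathbb H. \tag{3.3}
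$$

*Proof.* We put $\psi_0=(m\nu)^{1/(2-p)}|t|^{\mu/m}\Psi(\eta)$ with $\eta=y|t|^{-1/m}$ and an even function $\Psi:\mathbb R\to\mathbb C$. Then (3.3) becomes
$$
\Psi''\ne0,\qquad \operatorname{Re}(F\overline{\Psi''})=|\Psi''|^p,\qquad\text{where }F=\eta\Psi'-\mu\Psi. \tag{3.4}
$$

*Step 1: real solutions near infinity.* Suppose that $g_0$ and $g_1>0$ solve
$$
mg_0'=g_1,\qquad m\xi^2g_1'=\mu\alpha g_0-(m+1-2\mu)\xi g_1-g_1^{1/(p-1)} . \tag{3.5}
$$
For $h>0$ let $\Psi_h=h\eta^\mu g_0(\xi)$ with $\xi=h^{p-2}\eta^{-m}$. Then $F=-h^{p-1}\eta^{\mu-m}g_1$ and $\Psi_h''=-h\eta^{\mu-2}g_1^{1/(p-1)}$, so $\Psi_h$ solves (3.4).

Comparing coefficients gives a formal power series solution of (3.5) with $g_0(0)=1$ and $g_1(0)=(\mu\alpha)^{p-1}$. Let $g^*$ be a smooth function with this Taylor series. We solve (3.5) for $\xi\ge\varepsilon$ with $g(\varepsilon)=g^*(\varepsilon)$. As long as $\xi$ and $d=g-g^*$ are small, we have for every $n$
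$$|d_0'|\le C|d_1|+C_n\xi^n,\qquad \xi^2d_1'=-c(\xi)d_1+O(|d_0|)+O(\xi^n),\qquad c(\xi)\ge c>0.$$
The second relation gives $|d_1(\xi)|\le C\sup_{[\varepsilon,\xi]}|d_0|+C_n\xi^n$. Gronwall's lemma then yields $|d|\le C_n\xi^n$ on $[\varepsilon,\xi_0]$, where $\xi_0$ does not depend on $\varepsilon$ or $n$. Letting $\varepsilon\to0$ along a subsequence, we obtain a solution on $(0,\xi_0]$. By the equation all derivatives of $d$ vanish to infinite order at $0$, so $g\in C^\infty[0,\xi_0]$.

*Step 2: a strict inequality in the interior.* For $\Psi\ne0$ put $z=F/\Psi=re^{i\theta}$ and $G=\eta^2\Psi''/\Psi$. Then $G=\eta z'-(\mu+z)(\alpha-z)$, and
$$
\operatorname{Re}\frac Gz=\frac{\eta r'}r+1-2\alpha+\Big(r-\frac{\mu\alpha}r\Big)\cos\theta. \tag{3.6}
$$
We prescribe a path $z(\eta)$ on which (3.6) is positive for $\eta>0$. It has four pieces.

1. Near $\eta=0$ let $z=-\mu(1+\eta^2)$. Here $G/z=\eta^2+O(\eta^4)$.
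2. On a very short interval let $r$ double linearly, while $\theta$ moves from $\pi$ to $\pi/2$. The first term in (3.6) dominates.
3. Let $r$ be proportional to $\eta^{\alpha-1/2}$. Keep $\theta=\pi/2$ until $r^2<\mu\alpha/2$, and then return $\theta$ to $\pi$. Here (3.6) is at least $\frac12-\alpha$.
4. Let $\theta=\pi$ and $\eta r'=-\mu\alpha/2$, until $r$ vanishes at some $\eta_1$. Here (3.6) is at least $1-2\alpha$, and $G(\eta_1)=-\mu\alpha/2$.

Rounding the corners preserves positivity. The equation $\eta\Psi'=(\mu+z)\Psi$ determines, up to a constant factor, a smooth $\Psi\neq0$ on $[0,\eta_1]$ with $\Psi'(0)=0$.

The quantities $z_h,G_h$ belonging to $\Psi_h$ satisfy $0>z_h\to0$ and $G_h\to-\mu\alpha$ as $h\to\infty$, uniformly near $\eta_1$. So for large $h$ there is $\eta_h<\eta_1$ with $z(\eta_h)=z_h(\eta_h)$, and $\eta_h\to\eta_1$. We choose the constant factor so that $\Psi(\eta_h)=\Psi_h(\eta_h)$. Then the first derivatives agree there as well.

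We claim that for large $h$
$$J:=\frac{\operatorname{Re}(F\overline{\Psi''})}{|\Psi''|^p}=|\Psi|^{2-p}\eta^{2p-2}\,\frac{\operatorname{Re}(z\bar G)}{|G|^p}>1\qquad\text{on }[0,\eta_h].$$
On $[\eta_1-\varepsilon,\eta_h]$ we have $J=|\Psi|^{2-p}\eta^{2p-2}r|G|^{1-p}$ and $r\ge r(\eta_h)$. For $\Psi_h$ the same expression equals $1$. Comparing the two gives $J\ge2^{p-1}-C\varepsilon-o(1)>1$, if $\varepsilon$ is small and fixed. On $[0,\eta_1-\varepsilon]$ we have $J\ge ch^{2-p}$. This proves the claim, and we fix $h$.

*Step 3: from the inequality to the equation.* Write
$$
\Psi''=\omega\,|F|^{\frac1{p-1}-1}F . \tag{3.7}
$$
The condition $J>1$ means that $\omega$ lies in the open convex set $\{\operatorname{Re}\omega>|\omega|^p\}$. Equation (3.4) holds if $F\ne0$ and $\omega$ lies on the boundary curve $\Xi(\theta)=(\cos\theta)^{1/(p-1)}e^{i\theta}$, $|\theta|<\pi/2$.

The condition $J>1$ is open in $C^2$. Hence $\Psi$ belongs to a smooth family $\Psi^b$ with $J>1$, indexed by $b$ in a small closed ball of $\mathbb C^2$, whose Cauchy data are fixed at $0$ and shifted by $b$ at $\eta_h$. The corresponding functions $\omega^b$ can be written as
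$$\omega^b=\tfrac{1+d}2\,\Xi(\Theta)+\tfrac{1-d}2\,\Xi(-\Theta),$$
with $\Theta\in(0,\pi/2)$ and $d\in(-1,1)$ smooth in $(\eta,b)$. Let $\chi_n\uparrow1$ be cut-off functions on $(0,\eta_h)$, and set
$$\omega_n^b=\Xi\Big(\chi_n\Theta\tanh\big(n\sin n\eta+n\sin\tfrac{\pi d}2\big)\Big).$$
Then $\int_0^\eta(\omega_n^b-\omega^b)\to0$ uniformly in $(\eta,b)$. By integration by parts and Gronwall's lemma, the solutions of (3.7) with coefficient $\omega_n^b$ and the given data at $0$ converge to $\Psi^b$ in $C^1$, uniformly in $b$. In particular they have $F\ne0$ for large $n$. By Brouwer's theorem, one of them has exactly the Cauchy data of $\Psi_h$ at $\eta_h$.

Near both endpoints we have $\omega_n^b=1$. So this solution continues smoothly as $\Psi_h$, and its even extension is smooth. Finally, near $t=0$ the function $\psi_0$ is a multiple of $|y|^\mu g_0(-h^{p-2}t|y|^{-m})$. It is therefore smooth on $\mathbb H$. ∎

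The waves will consume a little energy. We provide for this by a small modification of $\psi_0$.

**Lemma 3.8.** *Let $\delta>0$ be sufficiently small and $C_0\ge1$. Set*
$$\psi=(1+C_0q^{4\delta})\psi_0,\qquad u=\partial_y\psi,\qquad s=\partial_y^2\psi,\qquad R_0=\partial_t\psi-\Sigma(s).$$
*For sufficiently small $q$ we have, with constants independent of $C_0$,*
$$|s|\asymp q^{-1-\alpha},\qquad|R_0|\le C|s|^{p-1},\qquad R_0\cdot s\asymp C_0q^{4\delta}|s|^p .$$

*Proof.* Put $e=C_0q^{4\delta}$. Every derivative of $e$ carries a factor $\delta$. Hence $\partial_t\psi=(1+e)\partial_t\psi_0+O(\delta eq^{\mu-m})$ and $s=(1+e)\partial_y^2\psi_0+O(\delta eq^{\mu-2})$. Homogeneity gives the first two assertions. By (3.3),
$$R_0\cdot s=\nu|\partial_y^2\psi_0|^p\big((1+e)^2-(1+e)^p+O(\delta e)+O(q^\kappa)\big).$$
Since $p<2$, the third assertion follows for small $\delta<\kappa/4$. ∎

## 4. Approximate wave solutions

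We set $M=1000$. We fix $\delta$ as in Lemma 3.8, and so small that $2M\delta\le\min\{\gamma,\kappa\}$. We then fix $C_0$ so large that (4.2) below holds.

### 4.1. Boxes and local units

For every large integer $n$ put $q_n=2^{-n}$ and $\lambda=q_n^{-\delta}$. Tile the half-plane $t\le0$ by rectangles with sides $\lambda^Mq_n^{1+\gamma}$ in $y$ and $\lambda^{32}q_n^{1+\alpha}$ in $t$. Keep those which meet $\{q_n/2\le q\le q_n\}$. Their doubles, intersected with $\{t\le0\}$, are called *boxes* $B=I_B\times J_B$.

The sides are much smaller than $q_n$ and $q_n^m$, respectively. So $q\asymp q_n$ on $B$, and each box meets a bounded number of others, all of comparable size. We choose standard cut-off functions $\chi_B(y)$ and $\zeta_B(t)$ for $I_B$ and $J_B$, equal to $1$ on the original rectangle. The function $\zeta_B$ need not vanish at $t=0$. Only the limit $q\to0$ matters, and we disregard finitely many boxes whenever convenient.

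Let $\Gamma$ be the value of $|s|$ at the centre of $B$, and let $\ell=\Gamma^{(p-3)/2}\asymp q^{1+\gamma}$. In each box we select two *slots* $I_B\times J_{B\pm}$ of duration $2\lambda^{31}/\Gamma$. A slot takes up only a fraction $O(1/\lambda)$ of $J_B$. Choosing the slots one after another, we can therefore make the slots of all boxes pairwise disjoint.

On $B$ we use *local units*. Time is measured in units of $1/\Gamma$, length in units of $\ell$, and stress in units of $(\ell\Gamma)^2=\Gamma^{p-1}$. The horizontal axes are rotated so that $s=e_1$ at the centre. System (1.1) keeps its form, with a rescaled stress $S_B$. In a slot we measure time from its midpoint, so that $|t|\le\lambda^{31}$. Sums over different boxes are always formed after conversion to common units.

We consider families $F$ of smooth functions, indexed by boxes or slots. They depend on the local variables $(y,t)$ and possibly on two angles $\varphi,\vartheta$. For a weight $g\ge0$ we write
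$$F\prec g$$
if $|\mathcal ZF|\le C(\mathcal Z,\varepsilon)\lambda^\varepsilon g$ for every $\varepsilon>0$ and every product $\mathcal Z$ of the operators $\partial_t$, $\lambda^M\partial_y$, $\partial_\varphi$, $\partial_\vartheta$. Powers of $\log\lambda$ are invisible in this notation. We call $F$ *flat* if $F\prec\lambda^{-n}$ for all $n$.

In local units the background varies on the length $q^{-\gamma}\ge c\lambda^{2M}$ and the time $q^{-2\gamma}$. The sides of $B$ are of order $\lambda^M$ and $\lambda^{32}$. Let $(\rho_1,\rho_2)$ be the value of $R_0$ at the centre. Then
$$
s-e_1\prec\lambda^{-M},\qquad R_0-(\rho_1,\rho_2)\prec\lambda^{-M},\qquad S_B-S_\infty=O(\lambda^{-M}), \tag{4.1}
$$
where the last estimate holds in every $C^j$ norm near $D_*$. By Lemma 3.8 we have $\rho_1\asymp C_0\lambda^{-4}$ and $|\rho_2|\le C$. For large $C_0$ this gives
$$
1\le\tfrac2p\lambda^4\rho_1\pm\rho_2\le C . \tag{4.2}
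$$

### 4.2. The phases

In the slot $B\pm$ put
$$\beta=\pm\lambda^{-4},\quad d_1=(\cos\beta,\sin\beta,0),\quad d_2=(-\sin\beta,\cos\beta,0),\quad\tau=t\cos\beta,$$
and define the wave vector of the long wave by
$$K(t)=\lambda^{-45}(d_1-\tau e_3).$$
Let $\zeta_0(t)$ be a standard cut-off function for the slot, equal to $1$ on its middle half.

Let $L=\log^2\lambda$. In $[-2\lambda^{27},-\lambda^{27}]$ we choose a maximal family of disjoint *windows* $|t-t_i|\le\varepsilon_0L$. Their number is $\asymp\lambda^{27}/L$. On a window, $k$, $P$ and $b$ denote the translates by $t_i$ of the functions in Lemma 2.6, where $b$ is the solution in (c). We set $P=0$ outside the windows.

Let $\zeta(t)$ be a standard cut-off function for the windows, equal to $1$ on their middle halves. Where $\zeta\ne1$ we have $P\le e^{-c\log^2\lambda}$. On the windows we have $|K|\asymp\lambda^{-18}$.

In local units, the horizontal wave vectors compatible with periodicity form a lattice of mesh $\ell\le C\lambda^{-M}$. Let $\tilde K_{\rm h}$ and $\tilde k_{\rm h}$ be lattice points nearest to $K_{\rm h}$ and $k_{\rm h}$. We define the phases
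$$\varphi=\tilde K_{\rm h}\cdot\Big(x_{\rm h}-\int_0^tu\,dt'\Big),\qquad\vartheta=\tilde k_{\rm h}\cdot\Big(x_{\rm h}-\int_{t_i}^tu\,dt'\Big)+k_3^*y,$$
the second one on the $i$-th window. Both are annihilated by $\partial_t+u\cdot\nabla_{\rm h}$. By (4.1),
$$
\nabla\varphi-K\prec\lambda^{31-M},\qquad\nabla\vartheta-k\prec\lambda^{31-M}. \tag{4.3}
$$

A *long profile* is a function of $(y,t,\varphi)$ with zero mean in $\varphi$ which vanishes for $t\notin\operatorname{supp}\zeta_0$. A *short profile* is a function of $(y,t,\varphi,\vartheta)$ with zero mean in $\vartheta$ which vanishes for $t\notin\operatorname{supp}\zeta$. A bar denotes the mean over both angles.

Inserting the phases turns a profile into a periodic function of $x_{\rm h}$. On profiles the gradient acts as
$$\nabla=\nabla\varphi\,\partial_\varphi+\nabla\vartheta\,\partial_\vartheta+e_3\partial_y .$$
Its main part is $\nabla_0=K\partial_\varphi+k\partial_\vartheta$. The operators $D_0$ and $\operatorname{div}_0$ are formed with $\nabla_0$.

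### 4.3. The linear problems

For short profiles $W\perp k$ and long profiles $V\perp K$ we put
$$\mathcal L_kW=\Pi_k\big(\partial_tW+W_3e_1-A(k)\partial_\vartheta^2W\big),\qquad\mathcal L_KV=\Pi_K(\partial_tV+V_3e_1)-|K|^2N\partial_\varphi^2V,$$
where $N=(p-1)\nu(I-d_2\otimes d_2)+\nu\,d_2\otimes d_2$. The direction of $K$ is within $C/\langle t\rangle$ of $\pm e_3$. Therefore (2.2) gives
$$
\big(\Pi_KA(K)-|K|^2N\big)\Pi_K\prec(\lambda^{-4}+\langle t\rangle^{-1})|K|^2. \tag{4.4}
$$

Long profiles are measured with the weight
$$\varrho(t)=\begin{cases}0,&t<-2\lambda^{27},\\ \lambda^9/\langle t\rangle,&-2\lambda^{27}\le t\le0,\\ \lambda^9,&0<t\le\lambda^4,\\ \lambda^{13}\langle\lambda^{-30}t\rangle^{-n},&t>\lambda^4.\end{cases}$$
*A bound containing $\varrho$ is always required to hold for every $n\ge0$.* Since $\langle t\rangle|K|^2\le C\langle\lambda^{-30}t\rangle^3$, multiplication by $\langle t\rangle|K|^2$ preserves such bounds.

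**Lemma 4.5.** *There are linear operators $\mathcal G_k$ and $\mathcal G_K$, acting pointwise in $y$, with the following properties.*

- *(a) If $F\perp k$ is a short profile with $F\prec P$, then $W=\mathcal G_kF\perp k$ is a short profile with $W\prec P$, and $\mathcal L_kW-F$ is flat.*
- *(b) If $F\perp K$ is a long profile with $F\prec\varrho/\langle t\rangle$, then $V=\mathcal G_KF\perp K$ is a long profile with $V\prec\varrho$, and $\mathcal L_KV-F$ is flat.*

*Proof.* We solve the equations for each Fourier mode, with zero data at the beginning of the window or slot. Then we multiply by $\zeta$ or $\zeta_0$, respectively. It suffices to bound the modes uniformly in the mode number $j$. Indeed, derivatives in $y$ and in the angles commute with the equations, and time derivatives are obtained from the equations.

In case (a), Duhamel's formula and Lemma 2.6 (b) give the bound with a loss of a factor $CL$. The cut-off error is supported where $P\le e^{-c\log^2\lambda}$, so it is flat.

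In case (b) we write the $j$-th mode as
$$\frac Z{1+\tau^2}(\tau d_1+e_3)+Yd_2 .$$
Taking scalar products of the equation with $\tau d_1+e_3$ and with $d_2$, we find
$$
\dot Z+j^2(p-1)\nu|K|^2Z=F\cdot(\tau d_1+e_3),\qquad\dot Y+j^2\nu|K|^2Y=\frac{\sin\beta}{1+\tau^2}Z+F\cdot d_2 . \tag{4.6}
$$
For $n=0$ we have $\int^t\varrho\le C\langle t\rangle\varrho(t)\log\lambda$ and $\int^t\varrho/\langle\cdot\rangle\le C\varrho(t)\log\lambda$. This gives the bounds $\langle t\rangle\varrho$ for $Z$ and $\varrho$ for $Y$, up to logarithms. For $n>0$ and $t\ge\lambda^{30}$ we split the Duhamel integrals at $t/2$. The earlier part is damped by $\exp(-c\lambda^{-90}t^3)$, and on the later part the decay factor is comparable to its value at $t$. The cut-off error is supported in $t\ge\lambda^{31}/2$, so it is flat. ∎

### 4.4. The leading waves

With a number $a_0>0$, depending on the slot, we define
$$W^0=a_0\lambda^{-9}\sqrt{2+\sin\varphi}\;\zeta\,b\cos\vartheta,\qquad F^0=a_0^2\lambda^{-18}\zeta^2\,\Pi_K\big(Q(k,b)K\big)\cos\varphi,\qquad V^0=\mathcal G_KF^0 .$$
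Thus $F^0$ is the leading part of the force which the modulated short waves exert on the long wave. We also put
$$\mathsf m_\pm=\big(\tfrac p2\lambda^{28},\ \mp\lambda^{32}\big).$$
The next lemma shows that $\mathsf m_\pm$ is the time integral of the mean stress of $V^0$. It is almost perpendicular to the shear $e_1$.

**Lemma 4.7.** *One can choose $a_0\asymp L^{1/4}$ such that $W^0\prec\lambda^{-9}P$, the profiles $\mathcal L_kW^0$ and $\mathcal L_KV^0-F^0$ are flat, and*
$$
V^0\prec\lambda^9\varrho\quad\text{for }t\le\lambda^4,\qquad V^0\prec\lambda\varrho\quad\text{for }t>\lambda^4, \tag{4.8}
$$
$$
\int\overline{\Big(-V_3^0V^0+\tfrac12S_\infty''(D_*)[D_0V^0,D_0V^0]e_3\Big)_{\rm h}}\,dt-\mathsf m_\pm\prec\lambda^{27}. \tag{4.9}
$$

*Proof.* The assertions on $W^0$ follow from Lemma 2.6. On the windows we have $F^0\prec\lambda^{-36}\asymp\lambda^9\varrho/\langle t\rangle$. So Lemma 4.5 shows that $V^0\prec\lambda^9\varrho$ and that $\mathcal L_KV^0-F^0$ is flat.

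The profile $V^0$ is a multiple of $\cos\varphi$. Let $Z,Y$ be its coefficients, which solve (4.6) with $j=1$. The source in the equation for $Z$ is
$$-a_0^2\lambda^{-63}\zeta^2\tau^2\big(Q_{13}(k,b)+O(\lambda^{-4}P^2)\big).$$
It has one sign by Lemma 2.6 (c). Each window contributes $\int\zeta^2P^2\asymp\sqrt L$. Moreover, the integral of $|K|^2$ over $|t|\le2\lambda^{27}$ is $O(\lambda^{-9})$. Hence $|Z(0)|\asymp a_0^2\lambda^{18}L^{-1/2}$. We fix $a_0$ by requiring
$$|Z(0)|=\tfrac2\pi\lambda^{18}.$$
Then (4.6) gives $|Z|\le C\lambda^{18}$ and $|Y|\le C\lambda^{14}$, with an additional factor $\exp(-c\lambda^{-90}t^3)$ for $t\ge0$. This proves (4.8). On $|t|\le\lambda^{27}$ we have more precisely
$$Z=Z(0)+O(\lambda^9),\qquad Y=Z(0)\sin\beta\int_{-\infty}^t\frac{dt'}{1+\tau(t')^2}+O(\lambda^5).$$
It follows that
$$I:=\int\frac{ZY}{1+\tau^2}\,dt=\frac{\sin\beta}2\Big(\frac{\pi Z(0)}{\cos\beta}\Big)^2+O(\lambda^{23})=2\beta\lambda^{36}+O(\lambda^{24}).$$
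We also get $\int\tau Z^2(1+\tau^2)^{-2}dt=O(\lambda^{27})$, because the leading part of the integrand is odd. So the first term in (4.9) contributes
$$-\tfrac12Id_2+O(\lambda^{27})=(\lambda^{28},\mp\lambda^{32})+O(\lambda^{27}).$$

For the second term we use $D_0V^0=-K_3Y\sin\varphi\;e_2\odot e_3+O(\lambda^{-5})$ and $K_3Y=O(\lambda^{-1})$. Both bounds hold with rapid decay for $t\ge\lambda^{30}$. By (2.2) this term contributes
$$\tfrac14(p-2)\,\nu e_1\int|K|^2Y^2dt+O(\lambda^{24}).$$
Multiplying the second equation in (4.6) by $Y$ and integrating, we obtain $\nu\int|K|^2Y^2dt=I\sin\beta+O(1)$. The contribution is therefore $\frac12(p-2)\lambda^{28}e_1+O(\lambda^{24})$. Adding the two contributions gives (4.9). ∎

## 5. Proof of the main theorem

**Theorem 5.1 (Main Theorem).** *Let $S$ satisfy Assumption 2.1 with $1<p<5/3$. Let $T>0$, let $\frac{p-1}{3-p}<\alpha<\frac12$, and let $m$ be given by (3.1). Then there are a force $f\in C_c^\infty((0,\infty)\times\Omega)$ and a solution $(v,\varpi)$ of (1.1), (1.2) which is smooth on $([0,T]\times\Omega)\setminus\{t=T,\ y=0\}$ and supported in $|y|<1$, such that*
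$$v\in L^\infty(0,T;L^2(\Omega))\cap L^p(0,T;W^{1,p}(\Omega))$$
*and*
$$
\|v(t)\|_{L^\infty}\asymp(T-t)^{-\alpha/m}\quad\text{as }t\uparrow T,\qquad|v(T,x)|\asymp|y|^{-\alpha}\quad\text{as }y\to0. \tag{5.2}
$$

*Proof.* We place the singular time at $t=0$. It suffices to solve the unforced system up to a flat error, which will then serve as the force.

*Step 1: the ansatz.* The unknown $X$ consists of five functions for each slot and one for each box, subject to
$$
\begin{gathered}
a(y)\prec1,\qquad W^1\prec\lambda^{-18}P,\qquad\varpi_W\prec\lambda^{-9}P,\\
V^1\prec\varrho,\qquad\varpi_V\prec\lambda^{100}\varrho,\qquad\phi_B(y,t)\prec\lambda^{100}.
\end{gathered}\tag{5.3}
$$
Here $W^1\perp k$ and $\varpi_W$ are short profiles, while $V^1\perp K$ and $\varpi_V$ are long profiles. These four functions and the amplitude $a$ vanish for $y\notin\operatorname{supp}\chi_B$. The function $\phi_B$ takes values in $\mathbb R^2$ and extends smoothly by zero from $B$ to $\mathbb H$. We put
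$$W=aW^0+W^1,\qquad V=a^2V^0+V^1,\qquad w=(I-\nabla_{\rm h}\Delta_{\rm h}^{-1}\operatorname{div})(V+W),\qquad\phi=\sum_B\phi_B .$$

The operator $\nabla_{\rm h}\Delta_{\rm h}^{-1}$ is a Fourier multiplier in the angles. On long profiles it is bounded by $C\lambda^{45}$. On short profiles it is bounded by $C$, because the component of $\tilde k_{\rm h}$ perpendicular to $\tilde K_{\rm h}$ tends to $k_2^*\neq0$. By construction $\operatorname{div}w=0$.

From (4.8) and (5.3) we record
$$
|K|V\prec\lambda^{-1},\qquad\langle t\rangle|K|^2V\prec\lambda\varrho,\qquad V\otimes V^1\prec\lambda^{27}. \tag{5.4}
$$
All three bounds hold with rapid decay for $t\ge\lambda^{30}$. On the windows we also have $V\prec\lambda^{-9}$.

The velocity is $v=\partial_y(\psi+\phi)+\sum w$, where the sum runs over all slots. Let $\hat D=(s+\partial_y^2\phi)\odot e_3$. Since the slots are disjoint, a slot adds the following term to the left-hand side of the momentum equation:
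$$
\begin{aligned}
\mathcal E={}&\partial_tw+w_3(s+\partial_y^2\phi)+\partial_y\phi\cdot\nabla_{\rm h}w+\operatorname{div}(w\otimes w)\\
&+\nabla(\varpi_V+\varpi_W)-\operatorname{div}\big(S_B(\hat D+Dw)-S_B(\hat D)\big).
\end{aligned}
$$
Here $\partial_t$ is taken at fixed angles, as the phases are transported by $u$. We have $\overline{\mathcal E}=-\partial_y\mathcal T$ with
$$\mathcal T=\overline{-w_3w+\big(S_B(\hat D+Dw)-S_B(\hat D)\big)e_3}.$$
The vertical component of the mean equation is solved exactly by the mean pressure $S(\hat D)_{33}+\sum\mathcal T_3$. It remains to choose $X$ such that
$$
\mathcal E-\overline{\mathcal E}\qquad\text{and}\qquad\partial_t(\psi+\phi)-\Sigma(s+\partial_y^2\phi)-\sum\mathcal T_{\rm h}\qquad\text{are flat.} \tag{5.5}
$$

*Step 2: the wave equations.* We write $\mathcal E-\overline{\mathcal E}=\mathcal E_W+\mathcal E_V$, with a short profile $\mathcal E_W$ and a long profile $\mathcal E_V$. We define $\mathcal N_W,\mathcal P_W,\mathcal N_V,\mathcal P_V$ by
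$$
\begin{aligned}
\Pi_k\mathcal E_W&=\mathcal L_kW-\mathcal N_W,&\qquad k\cdot\mathcal E_W&=|k|^2(\partial_\vartheta\varpi_W-\mathcal P_W),\\
\Pi_K\mathcal E_V&=\mathcal L_KV-a^2F^0-\mathcal N_V,&K\cdot\mathcal E_V&=|K|^2(\partial_\varphi\varpi_V-\mathcal P_V).
\end{aligned}
$$
We claim that
$$
\mathcal N_W\prec\lambda^{-18}P,\qquad\mathcal P_W\prec\lambda^{-9}P,\qquad\mathcal N_V\prec\varrho/\langle t\rangle,\qquad\mathcal P_V\prec\lambda^{54}\varrho. \tag{5.6}
$$

To prove this we replace $\nabla$ by $\nabla_0$, $s$ by $e_1$, $\phi$ by $0$ and $S_B$ by $S_\infty$. We also replace $w$ by
$$w_0=V+W+W^c,\qquad W^c=-\nabla_{\rm h}\Delta_{\rm h}^{-1}(K\cdot\partial_\varphi W)\prec\lambda^{-27}P .$$
By (4.1), (4.3) and (5.3), each resulting error contains a factor $\prec\lambda^{100-M}$ and at least one profile. Its $\vartheta$-dependent part contains a short profile. All other factors cost less than $\lambda^{300}$. So these errors are $\prec\lambda^{-500}P$ in $\mathcal E_W$, and $\prec\lambda^{-500}\varrho$ in $\mathcal E_V$ and $\mathcal T$. We call them *negligible*.

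Up to negligible terms we have $\mathcal T=\overline{\mathcal Q(w_0)}e_3$ and
$$\mathcal E=\partial_tw_0+(w_0)_3e_1+\nabla_0(\varpi_V+\varpi_W)-\operatorname{div}_0\big(S_\infty'(D_*)[D_0w_0]+\mathcal Q(w_0)\big),$$
where
$$\mathcal Q(w_0)=-w_0\otimes w_0+S_\infty(D_*+D_0w_0)-S_\infty(D_*)-S_\infty'(D_*)[D_0w_0].$$
Taylor expansions are legitimate because $D_0w_0\prec\lambda^{-1}$.

The linear terms in $\mathcal N_W$ contain $W^c$ or a derivative $K\partial_\varphi$, so they are $\prec\lambda^{-27}P$. The nonlinear terms come from $\mathcal Q(w_0)-\mathcal Q(V)$, which is $\prec\lambda^{-18}P$. This proves the bound for $\mathcal N_W$. The term $\mathcal P_W$ contains in addition terms linear in $W$, which are $\prec\lambda^{-9}P$.

Up to negligible terms, $\mathcal N_V$ is the sum of three expressions.

1. The first is $(\Pi_KA(K)-|K|^2N)\partial_\varphi^2V$. By (4.4), (5.4) and $|K|^2\le C\lambda^{-28}$, it is $\prec\lambda^{-3}\varrho/\langle t\rangle$.

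2. The second is $\Pi_K\partial_\varphi\mathcal Q(V)K$. Its convective part vanishes, since $V\perp K$. The rest is of size $|K|^3|V|^2$, which is $\prec\varrho/\langle t\rangle$ by (5.4).

3. The third is $\Pi_K\partial_\varphi\mathcal Q_1K-a^2F^0$, where $\mathcal Q_1$ is the $\vartheta$-mean of $\mathcal Q(w_0)-\mathcal Q(V)$. The terms linear in $W+W^c$ have zero mean. Therefore
$$\mathcal Q_1-a^2a_0^2\lambda^{-18}(2+\sin\varphi)\zeta^2Q(k,b)\prec\lambda^{-27}.$$
The leading part cancels $a^2F^0$. What remains is supported in the windows and is $\prec\lambda^{-45}\asymp\varrho/\langle t\rangle$.

This proves the bound for $\mathcal N_V$. The bound for $\mathcal P_V$ follows from $V\prec\lambda^9\varrho$ and $|K|\ge\lambda^{-45}$.

By Lemmas 4.5 and 4.7, the first expression in (5.5) is flat if the equations
$$
W^1=\mathcal G_k\mathcal N_W,\qquad\varpi_W=\partial_\vartheta^{-1}\mathcal P_W,\qquad V^1=\mathcal G_K\mathcal N_V,\qquad\varpi_V=\partial_\varphi^{-1}\mathcal P_V \tag{5.7}
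$$
hold up to flat errors. The primitives are taken with zero mean.

*Step 3: the stress of one slot.* We claim that
$$
r:=\int\mathcal T_{\rm h}\,dt-a^4\mathsf m_\pm\prec\lambda^{27}. \tag{5.8}
$$
The term $\mathcal Q_1\prec\lambda^{-18}$ is supported in the windows and contributes $\prec\lambda^9$. The cubic Taylor remainder in $\mathcal Q(V)$ contributes $\prec\lambda^{-3}\lambda^{30}$ by (5.4).

Next consider the quadratic terms in $\mathcal Q(V)e_3$ which contain $V^1$. The third component of a unit vector in $K^\perp$ is $O(1/\langle t\rangle)$, and the viscous terms carry the factor $|K|^2$. By (5.4) these terms are $\prec\lambda^{27}/\langle t\rangle$, so they contribute $\prec\lambda^{27}$. What remains is $a^4$ times the integral in (4.9). This proves (5.8).

*Step 4: the mean equation.* Choose $\eta_B\in C_c^\infty(J_B)$ with $\int\eta_B\,dt=1$ and $\eta_B\prec\lambda^{-32}$. Set
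$$\omega_B=\frac{\zeta_B}{\sum_{B'}\chi_{B'}^4\zeta_{B'}},\qquad R=\partial_t\psi-\Sigma(s+\partial_y^2\phi)-\sum_B\eta_B\,(r_{B+}+r_{B-}).$$
The functions $\chi_B^4\omega_B$ form a partition of unity for small $q$, and $\int\omega_B\,dt\asymp\lambda^{32}$ on $I_B$. By (4.1) and (5.8) we have $R-(\rho_1,\rho_2)\prec\lambda^{-5}$ on $B$. Hence (4.2) shows that
$$g_{B\pm}=\tfrac12\lambda^{-32}\int\omega_B\big(\tfrac2p\lambda^4R_1\mp R_2\big)\,dt$$
satisfies $g_{B\pm}\asymp1$ and $g_{B\pm}\prec1$ on $I_B$. These functions are chosen so that
$$g_{B+}\mathsf m_++g_{B-}\mathsf m_-=\int\omega_BR\,dt .$$
With $G_B=(\mathcal T_{B+}+\mathcal T_{B-})_{\rm h}-\chi_B^4\omega_BR$ we impose
$$
a_{B\pm}=\chi_B\,g_{B\pm}^{1/4},\qquad\phi_B=\int^t\Big(G_B-\eta_B\int G_B\,dt\Big)dt' , \tag{5.9}
$$
where the outer integral starts at the beginning of $J_B$. The last expression is supported in $B$. It is $\prec\lambda^{68}$, because $G_B\prec\lambda^{36}$.

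Suppose that (5.9) holds up to flat errors. Then, again up to flat errors, $\int G_B\,dt=r_{B+}+r_{B-}$, and consequently
$$\partial_t\phi=\sum\mathcal T_{\rm h}-R-\sum_B\eta_B(r_{B+}+r_{B-})=\sum\mathcal T_{\rm h}-\partial_t\psi+\Sigma(s+\partial_y^2\phi).$$
So the second expression in (5.5) is flat.

*Step 5: solution to all orders.* Let $\Phi(X)$ be given by the right-hand sides of (5.7) and (5.9). By Steps 2–4 and Lemma 4.5, $\Phi$ maps the class (5.3) into itself. Each application may require us to disregard finitely many boxes.

We say that a component of $X-\tilde X$ has *order* $l\ge0$ if it satisfies its bound in (5.3) with an additional factor $\lambda^{-l}$. Every term estimated above is a product of linear expressions in the unknowns and of smooth functions whose arguments stay in fixed compact sets. By telescoping, the same estimates hold for differences, with one factor replaced by its difference.

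Suppose that all components of $X-\tilde X$ have order $l$. Let $l_a,l_W\ge l$ be orders of the components $a$ and $W^1$. The components of $\Phi(X)-\Phi(\tilde X)$ then have the following orders.

- **The component $a$ has order $l+1$.** The difference of the remainders $r$ is $\prec\lambda^{27-l}$, and it enters $g_{B\pm}$ with a factor $\lambda^{-28}$. The function $\phi$ enters $R$ directly only through $\partial_y^2\phi$.
- **The components $\varpi_V$ and $\phi_B$ have order $l+1$.** Their bounds hold with $\lambda^{54}$ and $\lambda^{68}$ in place of $\lambda^{100}$.
- **The components $W^1$ and $\varpi_W$ have order $\min\{l+1,l_a\}$.** On the windows, the differences of $W^1$ and $V^1$ are $\prec\lambda^{-18-l}$. They enter $\mathcal N_W$ with a further factor $\lambda^{-9}$, and the difference of $\varpi_W$ enters with a factor $K$. In $\mathcal P_W$ the difference of $W^1$ is already smaller than the weight by the factor $\lambda^{-9-l}$.
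- **The component $V^1$ has order $\min\{l+1,l_a,l_W\}$.** The difference of $V^1$ gains $\lambda^{-4}$ in the first expression of Step 2. In the second it gains $\lambda^{-1}$, by the first bound in (5.4). It enters $\mathcal Q_1$ only through terms of size $|W|^2|D_0V^1|$, which are far smaller than $\lambda^{-27}$.

Negligible terms gain in all components. Hence $\Phi$ does not lower the order of a difference, and $\Phi^3$ raises it by one.

Let $X^{(n)}=\Phi^n(0)$. Then $X^{(n+1)}-X^{(n)}$ has order $\lfloor n/3\rfloor$. We enumerate the operators $\mathcal Z$ and choose an increasing sequence $\lambda_n\to\infty$ as follows. For $\lambda\ge\lambda_n$, the iterate $X^{(n+1)}$ is defined, and the first $n$ derivatives $\mathcal Z$ of $X^{(n+1)}-X^{(n)}$ are at most $2^{-n}\lambda^{2-n/3}$ times their weights. Here $\varrho$ is taken with decay exponent $n$.

We define $X=X^{(n)}$ on the boxes with $\lambda_n\le\lambda<\lambda_{n+1}$. Then $X$ belongs to the class (5.3), and the order of $X-X^{(n)}$ tends to infinity with $n$. Therefore $X-\Phi(X)$ has every order. So (5.7) and (5.9) hold up to flat errors, and (5.5) follows.

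*Step 6: the force and the singularity.* We return to the original units. We multiply the mean velocity $\partial_y(\psi+\phi)$ and the mean pressure by a cut-off function of $(y,t)$. This function equals $1$ near the origin and has small support in $\{|y|<1,\ t>-T/2\}$. We omit the finitely many slots which are not contained in the set where it equals $1$. The resulting $v$ is divergence free, and $(v,\varpi)$ is smooth for $(y,t)\in\mathbb H$.

Define $f$ by (1.1). The change of units and each derivative of the phases cost only a fixed power of $q^{-1}\asymp\lambda^{1/\delta}$. So (5.5) shows that every derivative of $f$ is $O(q^n)$ for every $n$. Thus $f$ is smooth on $\{t\le0\}$, including the plane $\{t=0,\ y=0\}$. We extend it smoothly to $t>0$ with compact support, and translate time by $T$ at the end.

In local units $w\prec\lambda^{18}$, $\nabla w\prec\lambda^{-1}$ and $\partial_y\phi\prec\lambda^{100-M}$. The unit of velocity is $\ell\Gamma\asymp q^{\gamma-\alpha}$. Therefore, for small $q$,
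$$
|v-\partial_y\psi_0|\le Cq^{4\delta-\alpha},\qquad|\nabla v|\le Cq^{-1-\alpha}. \tag{5.10}
$$
Together with Theorem 3.2 this gives (5.2). Since $q\ge|y|$ and $\alpha<1/2$, we have $v\in L^\infty(0,T;L^2(\Omega))$. Finally, (3.1) gives $1+m-p(1+\alpha)=1-2\alpha$, so that
$$
\int_0^T\!\!\int_\Omega|\nabla v|^p\le C\sum_{n\ge0}q_n^{1-2\alpha}<\infty. \tag{5.11}
$$
This completes the proof. ∎

**Corollary 5.12.** *Assume in addition that $S$ is monotone, and let $f$ be the force of Theorem 5.1. Let $\tilde v\in L^\infty(0,T;L^2(\Omega))\cap L^p(0,T;W^{1,p}(\Omega))$ be a weak solution of (1.1), (1.2) satisfying*
$$\tfrac12\|\tilde v(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega S(D\tilde v):D\tilde v\le\int_0^t\!\!\int_\Omega f\cdot\tilde v\qquad\text{for a.e. }t.$$
*Then $\tilde v=v$. In particular, no such solution is bounded on $(0,T)\times\Omega$.*

*Proof.* For $t<T$ we test the equation for $\tilde v$ with the smooth function $v$, and the equation for $v$ with $\tilde v$. We combine the result with the two energy relations and use monotonicity. This gives
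$$\tfrac12\|(\tilde v-v)(t)\|_{L^2}^2\le\int_0^t\|\nabla v\|_{L^\infty}\|\tilde v-v\|_{L^2}^2 .$$
Gronwall's lemma yields the assertion. ∎

**Remark 5.13.** (a) The solution is supported in $|y|<1$. It therefore also solves the no-slip problem in the horizontally periodic channel between electrodes at $y=\pm1$.

(b) Given any $r>2$, we may choose $\alpha>1/r$. Then $\|v(t)\|_{L^r}\to\infty$ as $t\uparrow T$, by (5.2) and Fatou's lemma. So the bound in $L^\infty(0,T;L^2)$ cannot be improved to any higher spatial exponent, even for smooth data.

(c) The restriction $p<5/3$ comes from the geometry of the layer. Its energy is finite only if $\alpha<1/2$, and its Reynolds number $q^{-2\gamma}$ diverges only if $\alpha>\frac{p-1}{3-p}$. The normal stress condition is used only in Lemma 2.5. The theorem does not cover $p\ge5/3$, the law (1.3) with $\alpha_{21}\le0$ (which includes the pure Carreau law), or a non-trivial coupling to the micro-rotation.
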